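\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{maincor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{exa}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LA}{\widehat{\mathcal{A}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\hX}{\widehat X}
\newcommand{\hY}{\widehat Y}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Deck}{Deck}
\DeclareMathOperator{\Tr}{Tr}

\title{Combinatorial rigidity of flat cone surfaces\\ and of orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a closed Euclidean cone surface $X$, with arbitrary cone angles, we attach the complex $\LA(X)$ of pairwise non-crossing saddle connections in the completed universal cover of its regular part. We prove that every simplicial isomorphism between two such complexes is induced by an affine map, which is a similarity if the holonomy is infinite. No equivariance is assumed. For translation surfaces, we also determine what the finite part of this structure remembers: every finite pattern of saddle connections on $Y$ occurs on $X$ if and only if $Y$ is commensurable to a surface in the $\GL(2,\R)$--orbit closure of $X$. Thus orbit closures are classified up to covers by their patterns, and in each stratum they are characterised, up to commensurability, by finitely many forbidden ones.
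\end{abstract}

\section{Introduction}

On a half-translation surface $(S,q)$, the sets of pairwise disjoint saddle connections form a simplicial complex $\A(S,q)$. Disarlo, Randecker, and Tang \cite{DRT}, and independently Pan \cite{Pan}, proved that isomorphisms between these complexes come from affine diffeomorphisms. The complex therefore knows the $\GL(2,\R)$--orbit of the surface. Two further questions are raised in \cite{DRT}. Is there a similar theorem for Euclidean cone surfaces with arbitrary cone angles, such as doubles of billiard tables? And how is the combinatorics of saddle connections related to orbit \emph{closures}?

For the first question, the complex has to be changed. The double of an acute triangle has exactly six simple saddle connections, and their intersection pattern does not depend on the triangle. In this paper, we answer both questions by passing to the universal cover, where all saddle connections are simple.

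Let $X$ be a closed Euclidean cone surface. Delete the cone points, take the universal cover, and let $\hX$ be its metric completion. The \emph{lifted saddle connection complex} $\LA(X)$ has a vertex for each saddle connection in $\hX$, and a simplex for each finite set of pairwise non-crossing ones.

\begin{thm}[Rigidity of the lifted complex]\label{thm:rigid}
Let $X$ and $X'$ be closed Euclidean cone surfaces with arbitrary cone angles. Every simplicial isomorphism $\phi\colon\LA(X)\to\LA(X')$ is induced by a unique affine homeomorphism $F\colon\hX\to\hX'$. If $X$ has infinite holonomy, then $F$ is a similarity.
\end{thm}

The isomorphism is not assumed to respect the deck groups, or any subgroups of them. It is part of the conclusion that $X$ and $X'$ have affinely equivalent finite covers.

Our second result concerns finite configurations. The cone points of $\hX$ carry a natural cyclic order. A \emph{pattern} consists of a finite cyclically ordered set, some pairs of its elements called \emph{chords}, and some pairs of chords with a common endpoint called \emph{reflex corners}. The surface $X$ \emph{contains} the pattern if the set can be injected into the cone points of $\hX$, preserving or reversing the cyclic order, so that chords become saddle connections and reflex corners become angles greater than $\pi$. For example, $k$ points with all chords present describe a strictly convex $k$--gon. A pattern records no lengths, slopes, or gluings.

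Translation surfaces may have marked points. We call two of them \emph{commensurable} if they have a common finite translation cover, branched only over the marked points, on which the two marked sets have the same preimage.

\begin{thm}[Patterns determine orbit closures]\label{thm:closure}
Let $X$ and $Y$ be translation surfaces, of any genera. Then $X$ contains every pattern contained in $Y$ if and only if $Y$ is commensurable to a surface in the $\GL(2,\R)$--orbit closure of $X$.
\end{thm}

Here $\GL(2,\R)$ includes reflections, and the closure is taken in the stratum of $X$. Half-translation surfaces and rational billiards are covered by passing to the translation cover, which does not change $\hX$.

Each commensurability class has a smallest member $X_{\min}$, covered by all the others. Combining Theorem~\ref{thm:closure} with the work of Eskin, Mirzakhani, and Mohammadi \cite{EM,EMM} gives the following dictionary.

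\begin{maincor}[Forbidden patterns]\label{cor:main}
Let $X$ and $Y$ be translation surfaces.
\begin{enumerate}[(i)]
\item $X$ and $Y$ contain the same patterns if and only if $X_{\min}$ and $Y_{\min}$ have the same orbit closure.
\item For every orbit closure $\mathcal M$ and every stratum $\mathcal H$, there is a finite list of patterns such that a surface in $\mathcal H$ is commensurable to a surface in $\mathcal M$ if and only if it contains none of them.
\item $X$ is a Veech surface if and only if every translation surface with the same patterns is commensurable to an affine image of $X$.
\end{enumerate}
\end{maincor}

Part (ii) is a Kuratowski-type theorem for orbit closures. For the torus with one marked point, the list consists of the convex pentagon alone, in every stratum (Example~\ref{exa:pentagon}).

\paragraph{Overview of the paper}
Section~\ref{sec:flat} collects basic facts about $\hX$ and about translation structures. The proofs then follow these steps.
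\begin{enumerate}
\item \textbf{Triangles (Proposition~\ref{prop:vertices}):} An isomorphism of lifted complexes is induced by a bijection of cone points that preserves all patterns.
\item \textbf{Slopes (Proposition~\ref{prop:order}):} Every strict inequality between the slopes of two saddle connections, however far apart, is forced by a finite pattern. This is the key step for both theorems.
\item \textbf{Rigidity (Section~\ref{sec:rigid}):} An isomorphism therefore acts on the circle of slopes. This makes it a similarity if the holonomy is infinite, and virtually equivariant otherwise.
\item \textbf{Translations (Proposition~\ref{prop:translations}):} If larger and larger patterns of $Y$ occur in $X$, then the deck group of $X$ can be transported to a group of translations of $\hY$. Veering triangulations supply the necessary compactness.
\item \textbf{Orbit closures (Section~\ref{sec:closure}):} The quotient of $\hY$ by this group lies in the orbit closure of $X$.
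\end{enumerate}

\paragraph{Earlier rigidity results}
Combinatorial rigidity for surfaces goes back to Ivanov's theorem on the curve complex \cite{Iva}; the arc complex was treated by Irmak and McCarthy \cite{IM}. For flat metrics, Duchin, Leininger, and Rafi \cite{DLR} showed that the cylinder curves of a marked half-translation surface determine its $\GL(2,\R)$--orbit. Proposition~\ref{prop:converge} is a version of their argument for sequences.

The closest predecessor of Theorem~\ref{thm:rigid} is the support rigidity theorem of Duchin, Erlandsson, Leininger, and Sadanand \cite{DELS}, which builds on \cite{BL}. They prove that a non-positively curved flat metric on a marked surface is determined, up to affine deformation, by the endpoints of its non-singular geodesics. The idea of extracting a homeomorphism of the circle of directions comes from their work. The marking lets them conjugate one holonomy representation to the other, and this is not available here. Affine maps of universal covers also arise without equivariance in the work of Dowdall, Durham, Leininger, and Sisto \cite{DDLS} on quasi-isometries of Veech group extensions.

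\paragraph{Relations to other work}
Leli\`evre and Weiss \cite{LW} used orbit closures to study surfaces that cannot be presented by a convex polygon. Forester, Tang, and Tao \cite{FTT} related orbit closures to the geometry of simple closed curves. Theorem~\ref{thm:closure} shows that one family of combinatorial conditions suffices to separate all orbit closures, up to covers.

Our results have the following limits. Theorem~\ref{thm:rigid} does not supersede the theorem of \cite{DRT,Pan}, whose main difficulty is to recover the surface from the smaller complex $\A(S,q)$. We prove no analogue of Theorem~\ref{thm:closure} for infinite holonomy. Finally, the list in Corollary~\ref{cor:main}(ii) is not effective, and we do not know whether it can always be chosen independently of $\mathcal H$.

\section{Flat cone surfaces and saddle connections}\label{sec:flat}

\subsection{The universal cover}

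A \emph{flat cone surface} $X$ is a closed, connected, oriented surface $S$ with a finite non-empty subset $\Z$, and a Euclidean metric on $S\setminus\Z$ that has a cone point at each point of $\Z$. Every positive cone angle is allowed, including $2\pi$. Let $X^\circ$ be the universal cover of $S\setminus\Z$, let $\Deck(X)$ be its deck group, and let $\hX$ be its metric completion. We call the points of $V(X)=\hX\setminus X^\circ$ \emph{vertices}.

Fix a developing map $\dev\colon\hX\to\R^2$. It gives each oriented segment a direction. The rotational parts of the deck transformations form the \emph{holonomy group}, and $X$ is a \emph{translation surface} if this group is trivial. A homeomorphism $\hX\to\hX'$ is \emph{affine} if it maps vertices onto vertices and covers an affine map of $\R^2$. It is a \emph{translation} if it covers a translation.

The surface $X$ can be triangulated by saddle connections \cite{MS}. The lift $\Delta_0$ of such a triangulation has a trivalent tree as its dual graph. It follows that $\hX$ is CAT(0) and that every vertex has infinite cone angle. For a vertex $p$, we write $\angle_p(x,y)\in[0,\infty)$ for the angle between the geodesics from $p$ to $x$ and to $y$. The geodesic $[x,y]$ passes through $p$ exactly when $\angle_p(x,y)\geq\pi$.

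A segment is \emph{clean} if its interior contains no vertex. A \emph{saddle connection} is a clean segment between two vertices, and we identify it with its pair of endpoints. Each saddle connection divides $\hX$ into two convex \emph{sides}.

A \emph{polygon} is a disc in $\hX$ bounded by finitely many saddle connections. Polygons are convex, and every finite set of vertices lies on the boundary of one. The boundaries of polygons induce the cyclic order on $V(X)$. Two saddle connections \emph{cross} if and only if their endpoints are linked in this order. As in the plane, any set of non-crossing saddle connections in a polygon extends to a triangulation of the polygon. Hence any finite set of non-crossing saddle connections lies in a triangulation of $\hX$ that agrees with $\Delta_0$ outside a polygon.

\begin{lem}[Basic properties]\label{lem:basic}
\leavevmode
\begin{enumerate}[(i)]
\item The radii of flat discs in $X^\circ$ are bounded. A clean segment of length at most $L$ crosses a number of edges of $\Delta_0$ bounded in terms of $L$. In particular, there are finitely many $\Deck(X)$--orbits of saddle connections of length at most $L$.
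\item Three clean segments that form a simple closed curve bound a Euclidean triangle.
\item At each point of $\hX$, the directions of clean segments ending at vertices are dense. Every compact segment in $X^\circ$ can be approximated by a subsegment of a saddle connection. Every clean segment from a vertex $p$ to a point of $X^\circ$ can be approximated by an initial subsegment of a saddle connection from $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim of (i) holds because $X$ is compact. The edges crossed by a sufficiently short clean segment have a common vertex and span an angle less than $\pi$ there, so their number is bounded. This gives the rest of (i).

In (ii), the curve bounds a disc with no vertices in its interior. This is a flat disc with three straight sides.

If an open sector of rays met no vertex, it would contain arbitrarily large flat discs. This proves the first and third claims of (iii). For a segment $[x,y]\subset X^\circ$, choose a clean segment from $x$ to a vertex $q$, in a direction very close to that of $y$. Then choose a saddle connection from $q$ in a direction very close to that of $x$.
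\end{proof}

The orientation-preserving isometries of $\hX$ act freely on oriented saddle connections and preserve their lengths. By (i), this group contains $\Deck(X)$ with finite index, and likewise any other deck group of a closed quotient. In particular, if $X$ is a translation surface, then $\Deck(X)$ has finite index in the group $\Tr(X)$ of all translations of $\hX$. We set $X_{\min}=\hX/\Tr(X)$. Two translation surfaces $X$ and $Y$ are commensurable if and only if there is a translation $\hX\to\hY$, and this holds if and only if $X_{\min}=Y_{\min}$.

\begin{lem}[Maps preserving directions]\label{lem:homothety}
Let $g$ be a bijection of $V(X)$ that preserves the cyclic order, the set of saddle connections, and the direction of each oriented saddle connection. Then $g$ extends to a translation of $\hX$.
\end{lem}

\begin{proof}
The map $g$ sends each triangle to a homothetic triangle, with a positive ratio. Triangles with a common side have the same ratio. So $g$ extends to a homeomorphism covering a homothety of some ratio $\lambda$. Lengths of saddle connections are bounded below, and applying this to the powers of $g$ and $g^{-1}$ gives $\lambda=1$.
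\end{proof}

\subsection{Convergence of translation structures}

The following proposition adapts the proof of \cite[Lemma 22]{DLR}. All translation structures in it have their singularities in $\Z$, induce the same orientation, and are considered up to isotopy relative to $\Z$.

\begin{prop}[Common saddle connections force convergence]\label{prop:converge}
Let $q,q_1,q_2,\dots$ be translation structures on $(S,\Z)$. Suppose each saddle connection of $q$ is isotopic to a saddle connection of $q_n$ for all large $n$. Then there are $A_n\in\GL^+(2,\R)$ with $A_nq_n\to q$. If the sequence $q_n$ is constant, then it lies in $\GL^+(2,\R)\cdot q$.
\end{prop}

\begin{proof}
By \cite{KMS}, after a linear change we may assume that the vertical and horizontal foliations $\mathcal F_v,\mathcal F_h$ of $q$ are uniquely ergodic and contain no saddle connections. By \cite{Rees}, a measured foliation on $S\setminus\Z$ that has zero intersection number with $\mathcal F_v$ is then a multiple of $\mathcal F_v$. The same holds for $\mathcal F_h$.

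Take saddle connections $s_k$ of $q$ whose slopes tend to the vertical. Let $c_k$ be a boundary component of a regular neighbourhood of $s_k$. The geodesic representative of $c_k$ runs along $s_k$ once or twice, so $i(c_k,\mathcal F_v)/i(c_k,\mathcal F_h)\to0$. Hence $c_k\to\mathcal F_v$ projectively.

Let $k(n)\to\infty$ so slowly that $s_{k(n)}$ is a saddle connection of $q_n$. The foliation of $q_n$ parallel to it has zero intersection number with $c_{k(n)}$. So these foliations converge projectively to $\mathcal F_v$. In the same way we find straight foliations of $q_n$ converging projectively to $\mathcal F_h$. For large $n$ the two slopes are distinct. We can therefore choose $A_n$ so that the vertical and horizontal measured foliations of $A_nq_n$ converge to $\mathcal F_v$ and $\mathcal F_h$.

The map from quadratic differentials to their pairs of foliations is a homeomorphism onto its image \cite{GM}. After changing the signs of the $A_n$ if necessary, we get $A_nq_n\to q$. All zeros lie in $\Z$, so their orders eventually agree with those of $q$ and the convergence takes place in the stratum of $q$. If $q_n$ is constant, then convergence of periods forces $A_n$ to converge in $\GL^+(2,\R)$.
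\end{proof}

\section{Detecting triangles}\label{sec:triangles}

In this section we recover the vertices of $\hX$ from the crossing relation. The first lemma follows the join decomposition of links in \cite[Section 4]{DRT}.

\begin{lem}[Detecting sides]\label{lem:sides}
Let $s$ be a saddle connection. Consider the graph whose vertices are the other saddle connections that do not cross $s$, with edges given by crossing. This graph has two components, one for each side of $s$.
\end{lem}

\begin{proof}
Saddle connections on opposite sides of $s$ do not cross. Fix a side $H$.

We first show that every saddle connection $t\neq s$ in $H$ is crossed by another one in $H$. Let $x$ be an interior point of $t$. The initial directions of the geodesics from $x$ to $s$ form an arc of length less than $\pi$. So there is a clean segment from $x$ to a vertex $q$ that points into the side of $t$ containing $s$, is transverse to $t$, and misses $s$. A saddle connection from $q$ in a direction close to that of $x$ crosses $t$ and misses $s$.

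Now choose a triangulation containing $s$. Every saddle connection in $H$ is one of its edges or crosses one of its edges in $H$. It suffices to connect any two sides $b,c\neq s$ of a triangle $T\subset H$ of this triangulation. Let $b',c'\subset H$ cross $b,c$ respectively. If $b'$ crosses $c$, or $c'$ crosses $b$, or $b'$ crosses $c'$, we are done. Otherwise, neither $b'$ nor $c'$ can end at a corner of $T$, so both cross the third side $a$. Then $a\neq s$, and $b,b',a,c',c$ is the required path.
\end{proof}

\begin{lem}[Detecting triangles and gluings]\label{lem:triangles}
\leavevmode
\begin{enumerate}[(i)]
\item Three distinct non-crossing saddle connections bound a triangle if and only if none of them separates the other two, and no fourth saddle connection lies in the intersection of the three sides that face one another.
\item Let $e,a,b$ and $e,c,d$ bound triangles on opposite sides of $e$. Then $a$ and $d$ are opposite sides of the resulting quadrilateral if and only if there are crossing saddle connections $x,y$ such that $x$ crosses $a$ and $d$, and $y$ crosses $b$ and $c$.
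\end{enumerate}
\end{lem}

\begin{proof}
The conditions in (i) are clearly necessary. Conversely, extend the three saddle connections to a triangulation, and take the triangle on the facing side of one of them. Its sides lie in the intersection in question, so they are the three given ones.

In (ii), suppose $a$ and $d$ are opposite. A segment from a point of $a$ near $e$ to a point of $d$ near $e$ lies in the quadrilateral. Prolong it slightly and approximate it by a saddle connection $x$. Construct $y$ in the same way. The endpoints of $x$ and $y$ are linked, so they cross. If $a$ and $d$ are adjacent, then the endpoints of any such $x$ and $y$ are unlinked.
\end{proof}

\begin{prop}[Isomorphisms act on vertices]\label{prop:vertices}
A simplicial isomorphism $\phi\colon\LA(X)\to\LA(X')$ is induced by a unique bijection $\rho\colon V(X)\to V(X')$. It preserves or reverses the cyclic order. Two saddle connections with a common endpoint meet at an angle greater than $\pi$ if and only if their images do.
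\end{prop}

\begin{proof}
By Lemmas~\ref{lem:sides} and~\ref{lem:triangles}, $\phi$ takes the triangles of $\Delta_0$ to triangles. Adjacent triangles go to triangles on opposite sides of their common edge, glued in the same way. This defines an injection $\rho\colon V(X)\to V(X')$ that preserves or reverses the cyclic order and induces $\phi$ on $\Delta_0$.

The endpoints of any other saddle connection $t$ are determined by the finitely many edges of $\Delta_0$ that it crosses. Since $\phi(t)$ crosses exactly the images of these edges, it joins the images of the endpoints of $t$. So $\rho$ induces $\phi$. Every vertex is the unique common endpoint of two saddle connections, so $\rho$ is surjective and unique.

Let $s$ and $t$ have a common endpoint. By Lemma~\ref{lem:basic}(ii) and (iii), their angle is less than $\pi$ if and only if some saddle connection crosses both. Their angle is greater than $\pi$ if and only if some saddle connection strictly between them makes an angle of at least $\pi$ with $s$. Both conditions are preserved.
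\end{proof}

\section{Ordering slopes}\label{sec:slopes}

\subsection{Gradings}

We first lift slopes to real numbers, as is done for graded arcs in \cite{HKK}. Unwrap the cyclically ordered set $V(X)$ to a linearly ordered set $\widetilde V(X)$. Write $\tilde p\mapsto\tilde p^{+}$ for the shift by one full turn anticlockwise. A \emph{graded pair} is a pair $(\tilde p,\tilde q)$ with $\tilde p<\tilde q<\tilde p^{+}$. Its \emph{shift} is the graded pair $(\tilde q,\tilde p^{+})$. If $p$ and $q$ are joined by a saddle connection, we speak of a \emph{graded saddle connection}. The gradings of a given saddle connection form a single orbit under the shift.

\begin{lem}[Real slopes]\label{lem:theta}
There is a real function $\Theta$ on graded saddle connections, congruent modulo $2\pi$ to the direction from $p$ to $q$, with the following properties.
\begin{enumerate}[(a)]
\item The shift increases $\Theta$ by $\pi$.
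\item If $\tilde q<\tilde r$, then $\Theta(\tilde p,\tilde r)-\Theta(\tilde p,\tilde q)=\angle_p(q,r)$.
\item If $\tilde p<\tilde p'<\tilde q<\tilde q'<\tilde p^{+}$, then $0<\Theta(\tilde p',\tilde q')-\Theta(\tilde p,\tilde q)<\pi$.
\end{enumerate}
Properties (a) and (b) determine $\Theta$ up to an additive constant.
\end{lem}

\begin{proof}
Any two saddle connections in a polygon are joined by a sequence in which consecutive ones share an endpoint. This gives uniqueness, and it shows that we only need to construct $\Theta$ on each polygon.

Number the lifts of the $N$ vertices of the polygon by the integers, and let $\beta_i$ be the interior angle at $i$. Let $\tau_0$ be a direction of the side from $0$ to $1$, and set $\tau_i=\tau_{i-1}+\pi-\beta_i$. By the Gauss--Bonnet theorem, $\tau_{i+N}=\tau_i+2\pi$. Define
\[
\Theta(i,j)=\tau_i+\angle_i(i+1,j)\qquad\text{for } i<j<i+N .
\]
Property (b) is immediate. For (a), apply Gauss--Bonnet to the disc bounded by the chord and the sides from $i$ to $j$. For (c), let $(i,j)$ and $(i',j')$ cross at $x$. Apply Gauss--Bonnet to the disc bounded by the sides from $i$ to $i'$ and the segments from $i$ and $i'$ to $x$. It shows that $\Theta(i',j')-\Theta(i,j)$ is the angle of this disc at $x$.
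\end{proof}

We extend $\Theta$ to all graded pairs $(\tilde p,\tilde q)$ by using the first saddle connection of the geodesic from $p$ to $q$. Then (b) holds for all pairs. In particular, $\Theta(\tilde p,\cdot)$ is non-decreasing. Its values on saddle connections are dense in $\R$. Moving both entries of a pair by a full turn adds $2\pi$ to $\Theta$.

By uniqueness, a lift to $\widetilde V(X)$ of an orientation-preserving isometry changes $\Theta$ by a constant. This constant is congruent to the rotation angle of the isometry modulo $2\pi$.

\subsection{Patterns force the order}

\begin{definition}[Straight sequence]
Let $X$ and $Y$ be flat cone surfaces. An injection from a subset of $V(Y)$ to $V(X)$ is \emph{straight} if it preserves the cyclic order, takes saddle connections to saddle connections, and takes pairs of them meeting at an angle greater than $\pi$ to such pairs. A \emph{straight sequence} is a sequence of straight maps $\rho_n$ whose domains increase and exhaust $V(Y)$.
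\end{definition}

We lift each $\rho_n$ to an order-preserving map between the unwrapped sets, with the same name. It then acts on graded pairs and commutes with the shift. The word \emph{eventually} means for all large $n$.

\begin{prop}[Order of slopes]\label{prop:order}
Let $\rho_n$ be a straight sequence, and let $s,t$ be graded pairs in $\hY$. If $\Theta(s)<\Theta(t)$, then eventually $\Theta(\rho_ns)<\Theta(\rho_nt)$.
\end{prop}

\begin{proof}
Write $s\prec t$ if the conclusion holds. This relation is transitive. Until the last step, all pairs are graded saddle connections.

\medskip\noindent\textbf{Step 1: Crossing.} \emph{If $s$ and $t$ cross and $0<\Theta(t)-\Theta(s)<\pi$, then $s\prec t$.}

Exactly one grading of $t$ is in the position of Lemma~\ref{lem:theta}(c) relative to $s$. By (a), it is the given one. This position is preserved by $\rho_n$, so the claim follows from (c) applied in $\hX$.

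\medskip\noindent\textbf{Step 2: A common endpoint.} \emph{If $s$ and $t$ share an endpoint and $\Theta(s)<\Theta(t)$, then $s\prec t$.}

By (a) and (b), we must show that a strict inequality between their angle and a multiple $k\pi$ eventually holds for the images. For $k=0$, this follows from the cyclic order. An angle greater than $\pi$ stays so by definition. If the angle is less than $\pi$, some saddle connection crosses both $s$ and $t$. Its image crosses both images, so the new angle is an angle of a Euclidean triangle. For $k\geq2$, use saddle connections to cut the angle into $k$ parts that are all greater than $\pi$, or all less than $\pi$.

\medskip\noindent\textbf{Step 3: Moving along a saddle connection.} \emph{Let $e$ join $p$ to $q$. Let $I\subset\R$ be an open interval of length less than $\pi$ that does not contain the slope of $e$ modulo $\pi$. Then there are $s\prec t$ with $\Theta(s),\Theta(t)\in I$, such that $s$ has an endpoint at $p$ and $t$ has an endpoint at $q$.}

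Choose a distant point $O\in\R^2$ such that the lines joining $O$ to $\dev(e)$ have slopes in $I$. We may place $O$ on either side of $\dev(e)$. We choose the side for which the slope increases as we move from $p$ to $q$. We also choose $O$ off the countably many lines through two distinct points of $\dev(V(Y))$.

From each interior point of $e$, follow the straight ray in $\hY$ that heads towards $O$. By Lemma~\ref{lem:basic}(i), only finitely many of these rays hit a vertex before they have travelled the distance to $O$. Let $v_1,\dots,v_{m-1}$ be the first vertices on these exceptional rays, in their order along $e$, and set $v_0=p$ and $v_m=q$. Let $\theta_0<\dots<\theta_m$ in $I$ be the slopes of the lines from $O$ to the points $\dev(v_i)$.

The rays between those of $v_i$ and $v_{i+1}$ sweep out a Euclidean triangle, with an apex $O_i\in Y^\circ$ that develops to $O$. By the choice of $O$, the segments $[v_i,O_i]$ and $[v_{i+1},O_i]$ are clean. Prolong both slightly, so that they cross. By Lemma~\ref{lem:basic}(iii), there are crossing saddle connections $t_i$ from $v_i$ and $s_{i+1}$ from $v_{i+1}$ that are close to them. We can choose and grade them so that
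\[
\theta_i<\Theta(t_i)<\Theta(s_{i+1})<\theta_{i+1}.
\]
Step 1 gives $t_i\prec s_{i+1}$, and Step 2 gives $s_i\prec t_i$. Hence $t_0\prec s_m$, as required.

\medskip\noindent\textbf{Step 4: Conclusion.} Suppose $\Theta(s)<\Theta(t)$. Join an endpoint of $s$ to an endpoint of $t$ by a path of saddle connections $e_1,\dots,e_k$. Choose short disjoint intervals $I_1<\dots<I_k$ between $\Theta(s)$ and $\Theta(t)$, with $I_j$ avoiding the slope of $e_j$. Apply Step 3 to each $e_j$ and $I_j$, and Step 2 at the vertices of the path. This gives $s\prec t$.

Finally, let $s$ and $t$ be arbitrary graded pairs. Choose graded saddle connections $s'$ and $t'$, with the same first entries as $s$ and $t$, such that $\Theta(s)<\Theta(s')<\Theta(t')<\Theta(t)$. Monotonicity in the second entry, first in $\hY$ and then in $\hX$, shows that eventually
\[
\Theta(\rho_ns)\leq\Theta(\rho_ns')<\Theta(\rho_nt')\leq\Theta(\rho_nt).\qedhere
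\]
\end{proof}

\section{Rigidity}\label{sec:rigid}

We now prove Theorem~\ref{thm:rigid}. Let $\rho$ be the bijection given by Proposition~\ref{prop:vertices}. Replacing $X'$ by its mirror image if necessary, we may assume that $\rho$ preserves the cyclic order. An affine map is determined by its values on vertices, so we only have to show that $\rho$ extends to one.

Both $\rho$ and $\rho^{-1}$ are straight. By Proposition~\ref{prop:order}, the rule $\Theta(s)\mapsto\Theta(\rho s)$ is a well-defined increasing bijection between dense subsets of $\R$. It extends to a homeomorphism $h$ of $\R$ with
\[
h(x+\pi)=h(x)+\pi,\qquad \Theta(\rho s)=h(\Theta(s)).
\]

\begin{lem}[Infinite holonomy]
If $X$ has infinite holonomy, then $\rho$ extends to a similarity.
\end{lem}

\begin{proof}
Let $T$ be a triangle with an angle $\beta$, and let $\theta$ and $\theta+\beta$ be the values of $\Theta$ on the two sides at that corner. Suppose a lift of $\gamma\in\Deck(X)$ changes $\Theta$ by $x$. Then the corresponding angle of the triangle $\rho(\gamma T)$ is
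\begin{equation}\label{eq:angle}
h(\theta+\beta+x)-h(\theta+x).
\end{equation}
This is a continuous, positive, periodic function of $x$. So all the angles of all the triangles $\rho(\gamma T)$ are bounded away from $0$. Their inradii are bounded by Lemma~\ref{lem:basic}(i), and hence so are their side lengths. By the same lemma, only finitely many side lengths occur, and hence only finitely many angles.

The numbers $x$ that occur are dense in $\R$, since the holonomy is infinite. So the function~\eqref{eq:angle} takes finitely many values on a dense set, and is therefore constant.

The numbers $\beta$ for which $h(x+\beta)-h(x)$ is independent of $x$ form a closed subgroup of $\R$. We have shown that it contains every angle of every triangle. Saddle connections have unbounded lengths, and each is a side of a triangle of bounded inradius, so there are arbitrarily small such angles. Thus the subgroup is $\R$. Since $h(x+\pi)=h(x)+\pi$, it follows that $h(x)=x+c$.

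So $\rho$ takes each triangle of $\Delta_0$ to a similar triangle, rotated by $c$. Adjacent triangles are scaled by the same factor, and these maps fit together to a similarity.
\end{proof}

\begin{lem}[Finite holonomy]
If $X$ has finite holonomy, then $\rho$ extends to an affine homeomorphism.
\end{lem}

\begin{proof}
Passing to a finite cover does not change $\hX$, so we may assume that $X$ is a translation surface. Let $F_0\colon\hX\to\hX'$ be the extension of $\rho$ that is affine on each triangle of $\Delta_0$.

A lift of $\gamma\in\Deck(X)$ changes $\Theta$ by a multiple of $2\pi$, and $h$ commutes with adding $2\pi$. Hence $\rho\gamma\rho^{-1}$ preserves the directions of all saddle connections of $\hX'$. By Lemma~\ref{lem:homothety}, $F_0\gamma F_0^{-1}$ is a translation.

Pulling back by $F_0$ therefore gives a second translation structure $q'$ on the closed surface underlying $X$. Every saddle connection of the original structure $q$ is isotopic to a saddle connection of $q'$. By Proposition~\ref{prop:converge}, we have $q'\in\GL^+(2,\R)\cdot q$, up to isotopy relative to $\Z$. Lifting the isotopy, we obtain an affine homeomorphism that agrees with $F_0$ on the vertices.
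\end{proof}

This completes the proof of Theorem~\ref{thm:rigid}.

\section{Detecting translations}\label{sec:translations}

Throughout this section, $X$ and $Y$ are translation surfaces and $\rho_n$ is a straight sequence from $V(Y)$ to $V(X)$. The images of a fixed triangle may become extremely thin, so there is no obvious way to take a limit. We use veering triangulations to find a fundamental domain for $X$ inside a \emph{bounded} part of $\hY$.

\subsection{Veering triangulations}

Fix two slopes in which a translation surface has no saddle connections. A \emph{rectangle} is a parallelogram in the completed universal cover, with sides of these slopes and with no vertices in its interior. A maximal rectangle has exactly one vertex in the interior of each side. We call these four vertices a \emph{tetrahedron}. Its triples are \emph{faces} and its pairs are \emph{edges}. Edges are saddle connections, and faces span triangles.

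We use the following facts, due to Gu\'eraud \cite{Gue}; see also \cite[Section 2 and Lemma 3.2]{MT}.
\begin{enumerate}[(V1)]
\item Glued along their common faces, the tetrahedra form an ideal triangulation of the product of the universal cover with $\R$. In particular, the tetrahedra containing a given edge are finite in number and form a single cycle, glued along the faces containing that edge.
\item Every edge belongs to a deck-invariant triangulation of the completed universal cover whose triangles are faces.
\end{enumerate}
Let $\G$ be the graph whose vertices are the edges, two of them being adjacent if they lie in a common face. By (V1), it is connected and locally finite. The deck group acts on it.

Choose $\theta<\theta'<\theta+\pi$ that are not slopes of saddle connections of $Y$, and let $\G$ now denote the resulting graph for $\hY$. By Proposition~\ref{prop:order} and a diagonal argument, there are numbers $\theta_n$ that are not slopes of saddle connections of $X$ and have the following property. For every graded saddle connection $s$ of $\hY$, eventually
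\[
\Theta(\rho_ns)-\theta_n\quad\text{has the same sign as}\quad\Theta(s)-\theta .
\]
Choose $\theta_n'$ for $\theta'$ in the same way. Then eventually $\theta_n<\theta_n'<\theta_n+\pi$. Let $\G_n$ be the graph for $\hX$ and these two slopes.

\begin{lem}[Tetrahedra persist]\label{lem:tetra}
The image under $\rho_n$ of a tetrahedron of $\hY$ is eventually a tetrahedron of $\hX$.
\end{lem}

\begin{proof}
The four vertices span a strictly convex quadrilateral $Q$. Their images eventually span a strictly convex quadrilateral $Q_n$, since they are pairwise joined by saddle connections.

Let $u,v$ be adjacent vertices of $Q$. The sides of the rectangle give a ray $A$ from $u$ and a ray $B$ from $v$ that cross at a corner. Choose saddle connections $a_1,a_2$ from $u$ on either side of $A$, and $b_1,b_2$ from $v$ on either side of $B$. Take them so close to these rays that each $a_i$ crosses each $b_j$.

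The real slopes of $A$ and $B$ have the form $\theta+k\pi$ or $\theta'+k\pi$. Replacing $\theta,\theta'$ by $\theta_n,\theta_n'$ defines rays $A_n$ from $\rho_nu$ and $B_n$ from $\rho_nv$. Eventually, $A_n$ starts between $\rho_na_1$ and $\rho_na_2$, and $B_n$ starts between $\rho_nb_1$ and $\rho_nb_2$.

By Lemma~\ref{lem:basic}(ii), the segments $\rho_na_1$, $\rho_na_2$, and $\rho_nb_j$ cut out a Euclidean triangle. So $A_n$ crosses both $\rho_nb_1$ and $\rho_nb_2$. These three in turn cut out a Euclidean triangle, so $B_n$ crosses $A_n$. Hence $A_n$, $B_n$, and the side $\rho_n[u,v]$ bound a triangle outside $Q_n$.

Attach these four triangles to $Q_n$. At each vertex of $Q_n$, the real slopes of the two rays differ by exactly $\pi$. The union is therefore a rectangle with a vertex in the interior of each side, and so it is maximal.
\end{proof}

\begin{lem}[Local surjectivity]\label{lem:onto}
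Fix $e_0\in\G$ and $r>0$. Eventually, $\rho_n$ maps the ball of radius $r$ about $e_0$ in $\G$ onto the ball of radius $r$ about $\rho_ne_0$ in $\G_n$. Moreover, every face with an edge in the latter ball is the image of a face with an edge in the former.
\end{lem}

\begin{proof}
Let $e\in\G$. By Lemma~\ref{lem:tetra}, the cycle of tetrahedra around $e$ eventually maps injectively to a cycle of tetrahedra around $\rho_ne$. By (V1), this is the whole cycle. So the faces containing $\rho_ne$ are exactly the images of the faces containing $e$. Now use induction on $r$.
\end{proof}

\subsection{Transporting the deck group}

\begin{prop}[Translations of $\hY$]\label{prop:translations}
After passing to a subsequence, there are a subgroup $\Pi\leq\Tr(Y)$, a fundamental polygon $D\subset\hY$ for $\Pi$, and isomorphisms $j_n\colon\Pi\to\Deck(X)$ with the following properties.
\begin{enumerate}[(i)]
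\item $\rho_nD$ is a fundamental polygon for $\Deck(X)$, and $j_n$ takes the side pairings of $D$ to the corresponding side pairings of $\rho_nD$.
\item For all $g\in\Pi$ and $v\in V(Y)$, eventually $\rho_n(gv)=j_n(g)\rho_n(v)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $e_0\in\G$. By (V2), $\rho_ne_0$ lies in a deck-invariant triangulation of $\hX$ by faces. The number $N$ of orbits of triangles does not depend on $n$. Choose a fundamental polygon $D_n$ made of $N$ of these triangles and containing $\rho_ne_0$. Its side pairings freely generate $\Deck(X)$, and they move $\rho_ne_0$ a distance of at most $2N+1$ in $\G_n$.

By Lemma~\ref{lem:onto}, $D_n$ is the image of a polygon in $\hY$ taken from a fixed finite set. After passing to a subsequence, $D_n=\rho_nD$ for a single polygon $D$, and the same sides are paired for all $n$. Let $\Pi$ be the abstract free group on these pairings, with the resulting isomorphisms $j_n\colon\Pi\to\Deck(X)$.

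\medskip\noindent\textbf{The group $\Pi$ acts on $V(Y)$.}
Let $g$ be a generator or the inverse of one, and let $v\in V(Y)$. By (V2), $v$ is an endpoint of some $e\in\G$. The edge $j_n(g)\rho_n(e)$ stays a bounded distance from $\rho_ne_0$ in $\G_n$. By Lemma~\ref{lem:onto}, $j_n(g)\rho_n(v)$ therefore lies in the image of a fixed finite subset of $V(Y)$. After passing to a diagonal subsequence, for each such $g$ and $v$ there is a vertex $gv$ satisfying (ii). This defines an action of $\Pi$ on $V(Y)$ that preserves the cyclic order and satisfies (ii) for all $g\in\Pi$.

\medskip\noindent\textbf{The action is by translations.}
Lift a generator $g$ to $\widetilde V(Y)$. By (ii), there are lifts $\gamma_n$ of $j_n(g)$ such that $\rho_n(gs)=\gamma_n\rho_n(s)$ eventually, for each graded pair $s$. Since $j_n(g)$ is a translation, there are integers $k_n$, independent of $s$, with
\[
\Theta(\rho_n(gs))=\Theta(\rho_ns)+2\pi k_n .
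\]
For any integer $m$, we can apply Proposition~\ref{prop:order} to $gs$ and to the pair obtained by moving $s$ through $m$ full turns. It shows that if $\Theta(gs)<\Theta(s)+2\pi m$, then eventually $k_n<m$. The same holds with both inequalities reversed.

Taking one fixed $s$, we see that $k_n$ is bounded, so we may assume that it equals a constant $k$. Taking $m=k$, we conclude that
\[
\Theta(gs)=\Theta(s)+2\pi k\qquad\text{for every graded pair } s .
\]
Thus $g$ preserves all the angles $\angle_w(u,v)$ between vertices. Now $[u,v]$ is a saddle connection exactly when $\angle_w(u,v)<\pi$ for every other vertex $w$. So $g$ preserves the set of saddle connections, and it preserves their directions. By Lemma~\ref{lem:homothety}, it extends to a translation of $\hY$.

\medskip\noindent\textbf{The polygon $D$ is fundamental.}
By (ii), the translates $gD$ are glued to one another in the same tree-like pattern as the translates of $D_n$. Gluing the sides of $D$ by the generators gives a closed translation surface $W$, and the union of the translates is an isometric copy of $\widehat W$ in $\hY$. A straight ray starting at a regular point of this copy stays in it until it meets a vertex. Hence the copy is all of $\hY$. In particular, $\Pi$ acts faithfully.
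\end{proof}

\section{Orbit closures}\label{sec:closure}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Containing a given pattern depends only on the completed universal cover, and it is invariant under $\GL(2,\R)$. It is also an open condition in each stratum, since finitely many saddle connections and strict inequalities between angles persist under small deformations. So if $Y$ is commensurable to a surface in the orbit closure of $X$, then $X$ contains every pattern of $Y$.

Conversely, suppose $X$ contains every pattern of $Y$. Exhaust $V(Y)$ by finite sets, and on each take the pattern consisting of all its saddle connections and all their reflex corners. After passing to a subsequence, and reflecting $X$ if necessary, we obtain a straight sequence $\rho_n$.

Apply Proposition~\ref{prop:translations}, and let $W=\hY/\Pi$. This is a closed translation surface commensurable to $Y$. By part (i), $W$ and $X$ are obtained from $D$ and $\rho_nD$ by the same gluing rule. This gives a homeomorphism $W\to X$ for each $n$. Pulling back by it defines a translation structure $q_n$, isomorphic to $X$, on the surface underlying $W$.

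Every vertex of $\hY$ has the form $gv$ with $v$ a vertex of $D$. The lift of the $n$th homeomorphism sends it to $j_n(g)\rho_n(v)$, which by part (ii) eventually equals $\rho_n(gv)$. Since the maps $\rho_n$ are straight, every saddle connection of $W$ is eventually isotopic to a saddle connection of $q_n$. By Proposition~\ref{prop:converge}, $W$ lies in the orbit closure of $X$.
\end{proof}

For the corollary, we use the following theorem \cite{EM}, \cite[Theorems 2.1 and 2.2]{EMM}. In a stratum, possibly with marked points, every $\GL^+(2,\R)$--orbit closure is an affine invariant submanifold, and every closed invariant set is a finite union of orbit closures.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) A surface has the same patterns as its minimal quotient, so we may assume that $X=X_{\min}$ and $Y=Y_{\min}$. Surfaces with the same orbit closure have the same patterns, by Theorem~\ref{thm:closure}.

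Conversely, suppose the patterns agree. Then some $W$ in the orbit closure of $X$ covers $Y$. So a triangulation of $Y$ has at most as many triangles as one of $X$. By symmetry the two numbers are equal, and the cover $W\to Y$ has degree one. Thus each of $X$ and $Y$ lies in the orbit closure of the other.

(ii) Let $\mathcal M$ be the orbit closure of $X$, and list the patterns $P_1,P_2,\dots$ that $X$ does not contain. Let $C_k$ be the set of surfaces in $\mathcal H$ that contain none of $P_1,\dots,P_k$. These sets are closed, invariant, and decreasing. By Theorem~\ref{thm:closure}, their intersection consists of the surfaces in $\mathcal H$ that are commensurable to a surface in $\mathcal M$.

Each $C_k$ is a finite union of $\GL^+(2,\R)$--orbit closures. A proper closed invariant subset of such an orbit closure is nowhere dense in it, so it is a finite union of orbit closures of smaller dimension. Hence a decreasing sequence of closed invariant sets stabilises. The intersection is therefore equal to some $C_k$.

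(iii) By a theorem of Smillie (see \cite{SW}), $X$ is a Veech surface if and only if its orbit is closed. In that case the claim follows from Theorem~\ref{thm:closure}. Otherwise, every orbit is meagre in the orbit closure of $X$, while the dense orbits form a residual set. So there are uncountably many dense orbits, and all of them have the same patterns as $X$. Only countably many surfaces are commensurable to $X$, since they correspond to finite-index subgroups of the finitely generated group $\Tr(X)$. Hence some dense orbit contains no such surface.
\end{proof}

We end with the simplest list of forbidden patterns. It is an analogue for surfaces of a phenomenon studied by Eppstein \cite{Epp} for planar point sets without empty pentagons.

\begin{exa}[No convex pentagons]\label{exa:pentagon}
\emph{A translation surface $X$ contains no strictly convex pentagon if and only if it is commensurable to a torus with one marked point.}

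On such a torus, the vertices develop to a lattice $\Lambda$. Among any five vertices, two are congruent modulo $2\Lambda$, and these cannot be joined by a saddle connection.

Conversely, suppose $X$ contains no strictly convex pentagon. Let $Q$ be a strictly convex polygon with a side $e$ beyond which the prolongations of the two adjacent sides diverge. Sweep out the region between the prolongations by segments parallel to $e$. By Lemma~\ref{lem:basic}(i), there is a first segment with a vertex in its interior. Adding this vertex to $Q$ gives a strictly convex polygon with one more side.

A quadrilateral that is not a parallelogram has such a side $e$. So every strictly convex quadrilateral in $\hX$ is a parallelogram. Every side of a triangle is such a side, so every triangle extends to a parallelogram across each of its sides. Repeating this tiles $\hX$ by congruent triangles, in the same way as the cover of a torus with one marked point.
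\end{exa}

\appendix
\section{List of notation}

\begin{itemize}
\item $X^\circ$, $\hX$, $V(X)$: the universal cover of the regular part of $X$, its completion, and its vertices
\item $\LA(X)$: the lifted saddle connection complex
\item $\Deck(X)$, $\Tr(X)$, $X_{\min}$: the deck group, the group of translations of $\hX$, and the quotient $\hX/\Tr(X)$
\item $\Theta$: the real slope of a graded pair (Lemma~\ref{lem:theta})
\item $\G$, $\G_n$: the graphs of veering edges (Section~\ref{sec:translations})
\end{itemize}

\end{document}
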